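\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{proposition*}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\bf On the laminarity of Green currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Green current $T^q$ of any endomorphism of $\Pp^k$ is laminar wherever the dynamics statistically contracts $k-q$ directions. Up to a negligible set, this region is a countable union of basins of saddle measures, and each of these basins contains critical points.
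\end{abstract}

\noindent Keywords: Green currents, laminarity, saddle measures, Lyapunov exponents.\\
AMS: 32U40, 32H50, 37D25.

\section*{Introduction}

Let $f$ be a holomorphic endomorphism of $\Pp^k$ of degree $d\geq2$, let $T$ be its Green current, and fix $1\leq q<k$. The current $T^q$ describes the limit distribution of the preimages of linear subspaces of codimension $q$. We want to know where it is still made of analytic discs.

In \cite{dT1}, de Th\'elin proved that limits of smooth curves whose genus is controlled by the area are laminar in the sense of Bedford, Lyubich and Smillie \cite{BLS}. His aim was to show that, on $\Pp^2$, the current $T$ is laminar off the support of $T\wedge T$. Dujardin \cite{Du2} found a counterexample. It is a skew product over a Siegel disc, so a Lyapunov exponent vanishes along the orbits concerned.

On the other hand, de Th\'elin \cite{dT2} built invariant measures of the form $T\wedge S$ on $\Pp^2$. Dujardin asked whether a negative exponent for such a measure forces laminarity, and whether contraction along $T$ produces such a measure \cite[Question 3.8]{Du1}. We study these questions in all dimensions and bidegrees.

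Let $\omega$ be the Fubini--Study form and $\sigma=T^q\wedge\omega^{k-q}$ the trace measure of $T^q$. Let $\CC$ be the set of positive closed currents of bidimension $(q,q)$ and mass $1$. The exponents of an invariant measure are written $\chi_1\geq\dots\geq\chi_k\geq-\infty$. The \emph{limit measures} of a point $x$ are the cluster values of $E_n(x)=\frac1n\sum_{j<n}\delta_{f^j(x)}$, and the \emph{basin} $B(\nu)$ is the set where $E_n(x)\to\nu$. We call \emph{saddle measure} an ergodic invariant measure $T^q\wedge S$, with $S\in\CC$, for which $\chi_{q+1}<0$.

\begin{theorem*}
Let $f$ be an endomorphism of $\Pp^k$ of degree $d\geq2$, and let $1\leq q<k$.
\begin{enumerate}
\item The saddle measures form an at most countable family $(\nu_i)_{i\geq1}$, possibly empty. Each has $\chi_q\geq\frac12\log d$ and entropy at least $q\log d$. Its basin has positive $\sigma$-measure and contains critical points. Any limit of distinct saddle measures has $\chi_{q+1}\geq0$ almost everywhere.
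\item The restriction of $T^q$ to $\bigcup_iB(\nu_i)$ is laminar, and its discs are pieces of stable manifolds.
\item Let $m=T^q\wedge S$ with $S\in\CC$, for instance $m=\sigma$. Every cluster value of $\frac1n\sum_{j<n}f^j_*m$ has the form
\[
\sum_i m(B(\nu_i))\,\nu_i+\nu_0,\qquad\text{with }\chi_{q+1}\geq0\quad\nu_0\text{-a.e.}
\]
Moreover, $m$-almost every point outside the basins has a limit measure for which $\chi_{q+1}\geq0$ almost everywhere.
\end{enumerate}
\end{theorem*}

Thus laminarity can fail only along orbits that have a limit measure with $\chi_{q+1}\geq0$. No attracting set or dominated splitting is assumed. The measures $\nu_i$ may charge the critical set or the support of $T^{q+1}$. Applied to de Th\'elin's measures, the theorem answers Dujardin's first question. Part (b) of the next statement answers the second under a recurrence hypothesis.

\begin{corollary*}
Take $q=k-1$, so that $T^q=T$ on $\Pp^2$.
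\begin{enumerate}
\item[(a)] Let $\Lambda$ be compact with $f(\Lambda)\subset\Lambda$. Suppose that, for some $p\geq1$, either $|\Jac f^p|<d^{pq/2}$ on $\Lambda$, or all fibres of $f^p|_\Lambda$ have fewer than $d^{pq}$ points. Then finitely many basins $B(\nu_i)$ cover $\sigma$-almost every point whose orbit converges to $\Lambda$.
\item[(b)] The basins cover $\sigma$-almost every $x$ which has an exponentially contracted nonzero tangent vector and satisfies
\[
\lim_{\epsilon\to0}\ \limsup_{n\to\infty}\ \frac1n\sum_{j<n}\log^+\frac{\epsilon}{|\Jac f(f^jx)|}=0.
\]
\end{enumerate}
In both cases $T^q$ is laminar on the set of points considered.
\end{corollary*}

Bedford and Jonsson \cite{BJ} proved laminarity in the basin of infinity for regular polynomial maps. The closest earlier work is that of Daurat \cite{Da} on $\Pp^2$. She studies laminar pieces of $T$ near hyperbolic measures of saddle type, and proves laminarity in the basins of certain attracting sets of small topological degree. Point 3 is a complex counterpart of the theory of mostly contracting systems of Bonatti and Viana \cite{BV}, with $\sigma$ in the role of volume.

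In dimension two, such results usually rest on the geometric intersection of currents, which is a serious difficulty in higher codimension (see \cite{Du3}). We use instead an estimate for $T^q$ on exponentially thin neighbourhoods of orbit segments, together with a local form of the domination principle of Dinh, Nguy\^en and Vu \cite{DNV}.

The theorem says nothing about laminarity when $\chi_{q+1}\geq0$. In particular, we do not decide whether the statement sought in \cite{dT1} holds for a generic endomorphism.

Section 1 contains the background and an outline of the argument. Section 2 contains the proofs.

\section{Preliminaries}

\subsection{Laminar currents and Green currents}

\begin{definition}
A current is \emph{laminated} in a polydisc $P\times D\subset\Cc^{k-q}\times\Cc^q$ if it equals $\int[\Delta]\,d\lambda(\Delta)$, where $\lambda$ is a positive measure on a family of disjoint holomorphic graphs over $P$. It is \emph{laminar} if it is a countable sum of laminated currents whose discs are compatible: two discs through a common point have the same germ there.
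\end{definition}

Positivity always means strong positivity. Put
\[
T_n=d^{-n}f^{n*}\omega,\qquad \Omega_n=\sum_{j=0}^nf^{j*}\omega .
\]
We have $T=\omega+dd^cg$ with $g$ continuous, and $T-T_n=d^{-n}dd^c(g\circ f^n)$. Hence $T_n=\omega+dd^cg_n$ with $g_n\to g$ uniformly. We set $T_\infty=T$ and $g_\infty=g$.

We use the following classical facts (see \cite{DS}). The map $S\mapsto T^q\wedge S$ is continuous on the compact set $\CC$. For $S\in\CC$ we have $d^{-q}f_*S\in\CC$ and
\[
f_*(T^q\wedge S)=T^q\wedge d^{-q}f_*S.
\]
The measure $\sigma$ charges no hypersurface. Finally, let $\rho_\delta$ be a smooth radial approximate identity in a chart of $\mathrm{Aut}(\Pp^k)$ centred at the identity, and put $S_\delta=\int\tau^*S\,d\rho_\delta(\tau)$. Then $S_\delta\to S$ as $\delta\to0$, and $S\mapsto S_\delta$ is continuous from $\CC$ to the space of smooth forms.

Let $\varphi$ be smooth with $\pm dd^c\varphi\leq A\,\Omega_n$. We factor $T-T_N$ out of $T^q-T_N^q$ and integrate by parts. As $\Omega_n$ has mass $O(d^n)$, this gives
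\begin{equation}\label{compare}
\Big|\int\varphi\,(T^q-T_N^q)\wedge S\Big|\leq CA\,d^{\,n-N}\qquad(S\in\CC).
\end{equation}

\subsection{Outline of the proof}

Consider first a uniformly hyperbolic set with $q$ expanding directions, and let $\FF$ be a box of its local stable manifolds. The form $T_N^q$ is a normalized average of the varieties $f^{-N}(\Pi)$, where $\Pi$ is a linear subspace of codimension $q$. If an orbit follows $\FF$ up to time $N$ and ends at a point of a transverse $\Pi$, it lies on a component of $f^{-N}(\Pi)$ which is a graph close to $\FF$. These graphs accumulate on a laminated current $R\leq T^q$.

The problem is to show that they carry all the mass of $T^q\wedge S$ on $\FF$, for every $S$. By \eqref{compare}, we may replace $T^q$ by $T_N^q$ on the points which follow $\FF$ up to a time $n$ slightly smaller than $N$. The contraction gained up to time $n$ outweighs the distortion in the last $N-n$ iterates. The non-transverse subspaces contribute only $O(d^{-q(N-n)})$. These estimates have exponential margins, so they remain valid on Pesin sets.

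Since $R$ is dominated by $T^q$, the mass of $T^q\wedge S$ on $\FF$ then depends continuously on $S$. Consequently, if a limit of averages of $f^j_*m$ charges $\FF$, a corresponding amount of $m$ enters $\FF$ in finite time. This identifies the basins.

\subsection{A little Pesin theory}\label{pesin}

We need a finite-time form of Ruelle's stable manifold theorem \cite{R}. It uses only forward orbits and allows exponents equal to $-\infty$.

There is a Borel set $\Gamma$, of full measure for every invariant measure, whose points are generic for an ergodic measure and regular in the following sense. Let $y\in\Gamma$, and let $[b-\gamma,b]$, with $\gamma>0$, contain no exponent of $y$. Use affine charts centred at the points $f^j(y)$ and obtained from one another by unitary maps. Their coordinates $z=(s,u)$ can be chosen so that $\{u=0\}$ is the space of vectors of exponent less than $b$. Then
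\[
L_j:=Df(f^jy)=\begin{pmatrix}A_j&B_j\\0&D_j\end{pmatrix}.
\]
For some $\eta>0$ and $C<\infty$, depending on $y,b,\gamma$, we have
\[
\begin{split}
\|A_{j+l-1}\cdots A_j\|&\leq Ce^{\gamma j/2}e^{(b-\gamma-\eta)l},\\
\|(D_{j+l-1}\cdots D_j)^{-1}\|&\leq Ce^{\gamma j/2}e^{-(b+\eta)l}.
\end{split}
\]
These are the usual tempered estimates of the one-sided Oseledets theorem. Only the quotient cocycle $D$ is inverted. It is bounded and has finite exponents, so $\log\|D^{-1}\|$ is integrable.

Write $\|z\|_b=\max_je^{-bj}|z_j|$ for a finite sequence $z$. Consider the problem
\[
z_{j+1}=L_jz_j+e_j\quad(0\leq j<n),\qquad s_0=w,\quad u_n=u .
\]
We solve backwards for $u_j$, then forwards for $s_j$, and sum geometric series. The unique solution satisfies
\begin{equation}\label{linear}
\|z\|_b\leq M\max\big(|w|,\ e^{-(b-\gamma)n}|u|,\ \|e\|_{b-\gamma}\big),
\end{equation}
where $M\geq1$ does not depend on $n$.

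Now suppose that $\chi_q(y)>c$ and $\chi_{q+1}(y)<-2c$ for some $c>0$. Put $\gamma=c/a_0$, where $a_0\geq3$ depends only on $f$ and will be fixed in \S\ref{graphs}. Choose $M$ so that \eqref{linear} holds for $b=-c,-\gamma,c$.

\begin{lemma}\label{tube}
There is $r=r(M)>0$ with the following properties. For $|w|<r$ and $|u|<re^{-2\gamma n}$, there is a unique orbit segment $z_0,\dots,z_n$ with $s_0=w$, $u_n=u$ and $\|z\|_{-\gamma}\leq4Mr$. Its initial point $\Psi_n(w,u)$ is holomorphic in $(w,u)$, and
\begin{equation}\label{contract}
|f^j\Psi_n(w,u)-f^j\Psi_n(w',u)|\leq2Me^{-cj}|w-w'|\qquad(j\leq n).
\end{equation}
Moreover $\Psi_n(w,u)=\Psi(w)+O(e^{-cn})$, where $\Psi$ parametrizes a graph $\Delta_y$ through $y$. Every point with $|s_0|<r$ and $|z_j|\leq4Mre^{-\gamma j}$ for all $j$ belongs to $\Delta_y$.
\end{lemma}

\begin{proof}
In our charts, $f(z)=L_jz+Q_j(z)$ with $Q_j(z)=O(|z|^2)$ uniformly. On the ball $\|z\|_{-\gamma}\leq4Mr$ we have, for every $b$,
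\[
\|Q(z)-Q(z')\|_{b-\gamma}\leq CMr\|z-z'\|_b .
\]
For small $r$, the contraction principle and \eqref{linear} with $b=-\gamma$ give $\Psi_n$. Applying \eqref{linear} to the difference of two solutions, with $b=-c$, gives \eqref{contract}. With $b=c$, it shows that two segments of length $n$ in this ball with the same $s_0$ start at distance $O(e^{-cn})$. This proves the last two assertions.
\end{proof}

The local stable manifold $\Delta_y$ satisfies \eqref{contract} for all $j$. The last assertion of the lemma implies:

\begin{itemize}
\item[$(*)$] If $x\in\Delta_y$ and $Z$ is a germ of set at $x$ on which $\operatorname{dist}(f^jx,f^jx')\leq Ce^{-cj}\operatorname{dist}(x,x')$ for all $j$, then $Z\subset\Delta_y$.
\end{itemize}

A \emph{block} is a small compact set $K\subset\Gamma$ on which $c$ and $M$ are fixed and $\Delta_y$ varies continuously. Small means that, in a polydisc $U=P\times D$ containing $K$, the $\Delta_y$ restrict to a compact family of graphs over $P$, with values in a compact subset of $D$ and parameters $|w|<r/2$. By $(*)$ these graphs are equal or disjoint. Their union $\FF$ is the \emph{stable box} of $K$.

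By Lusin's theorem, countably many disjoint blocks exhaust the set $\Gamma\cap\{\chi_q>0>\chi_{q+1}\}$ for any given finite measure. For an ergodic measure, they can be chosen among its generic points and with the same $c$.

\section{Proof of the theorem}

\subsection{Currents dominated by $T^q$}

The next lemma is a local version of the domination principle of \cite{DNV}. Its proof uses the deformations by automorphisms of \cite{DS}.

\begin{lemma}\label{dom}
Let $U$ be open and $\theta\in C_c^\infty(U)$. Consider the positive closed $(q,q)$-currents $R$ on $U$ such that $R\leq T_n^q$ for some $n\leq\infty$. As $\delta\to0$, the numbers $\int\theta R\wedge S_\delta$ converge uniformly in $R$ and $S\in\CC$. Their limit $\langle\theta R,S\rangle$ is therefore continuous in $(R,S)$.
\end{lemma}

\begin{proof}
Suppose first that $S$ is smooth. For $\tau$ near the identity, which we take as origin, put $F(\tau)=\int\theta R\wedge\tau^*S$. Let $\alpha(\tau,x)=\tau(x)$ and $\pi(\tau,x)=\tau$. Since $R$ is closed,
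\[
\pm dd^cF=\pm\pi_*(dd^c\theta\wedge R\wedge\alpha^*S)\leq C\,\pi_*(\omega\wedge T_n^q\wedge\alpha^*S).
\]
The last direct image equals $\pi_*(\omega^{q+1}\wedge\alpha^*S)+dd^c\psi$, where
\[
\psi(\tau)=\sum_{l=0}^{q-1}\int g_n\,\omega^{l+1}\wedge T_n^{q-1-l}\wedge\tau^*S.
\]
The change of variable $x\mapsto\tau(x)$ shows that the first term has bounded coefficients, uniformly in $S$. The functions $\psi$ are equicontinuous, because $g_n\to g$ uniformly.

So there is an equicontinuous family of functions $h=C\psi+C'|\tau|^2$ such that $h+F$ and $h-F$ are plurisubharmonic. The sub-mean inequality gives
\[
\Big|F(0)-\int F\,d\rho_\delta\Big|\leq\int h\,d\rho_\delta-h(0)\leq\epsilon(\delta),
\]
with $\epsilon(\delta)\to0$ independently of $R$, $n$ and $S$. Hence $|\int\theta R\wedge(S_\delta-S_{\delta'})|\leq\epsilon(\delta)+\epsilon(\delta')$. By density, this holds for every $S\in\CC$.
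\end{proof}

\subsection{Localization along orbits}\label{local}

Let $Y\subset\Pp^k$ be compact and $\gamma>0$. Embed $\Pp^k$ in a Euclidean space, and consider the map $x\mapsto(x,f(x),\dots,f^n(x))$. Take a smoothed cut-off of the distance to the image of $Y$, at scale $e^{-3\gamma n}$, and pull it back. We obtain a smooth function $0\leq\kappa_n\leq1$ such that:
\begin{itemize}
\item $\kappa_n=1$ on $Y$;
\item each point of $\supp\kappa_n$ follows some orbit starting in $Y$ within $Ce^{-3\gamma n}$, up to time $n$;
\item for a fixed smooth $\theta$, we have $\pm dd^c(\theta\kappa_n)\leq e^{7\gamma n}\Omega_n$ for large $n$.
\end{itemize}
For the last point, two derivatives cost $e^{6\gamma n}$, and the dimension contributes a factor polynomial in $n$. Put
\[
N=n+\lceil8\gamma n/\log d\rceil.
\]
By \eqref{compare}, uniformly in $S\in\CC$,
\begin{equation}\label{replace}
\int\theta\kappa_n\,T^q\wedge S=\int\theta\kappa_n\,T_N^q\wedge S+o(1).
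\end{equation}
Fix $a\geq3$, depending only on $f$, such that $f^{N-n}$ is $e^{(a-2)\gamma n}$-Lipschitz for large $n$.

The next lemma extends an estimate of \cite{dT2}; see also \cite{Du1}.

\begin{lemma}\label{expo}
No measure $T^q\wedge S$ charges $\Gamma\cap\{\chi_q<\frac12\log d\}$.
\end{lemma}

\begin{proof}
It suffices to treat a compact set $Y\subset\Gamma$ on which $\chi_q<b$ and \eqref{linear} holds with fixed $b,\gamma,M$, where $2(b+a\gamma)<\log d$.

Let $x\in\supp\kappa_n$. The differentials along its orbit differ from the $L_j$ of a point of $Y$ by $O(e^{-3\gamma n})$. By \eqref{linear}, for large $n$ and every $w$, the perturbed linear equation has a solution with $s_0=w$, $u_n=0$ and $\|z\|_b\leq2M|w|$. So $Df^n(x)$ has norm $O(e^{bn})$ on a subspace of dimension at least $k-q+1$.

The $q$-th singular value of $Df^N(x)$ is therefore $O(e^{(b+a\gamma)n})$. Diagonalizing $T_N$ with respect to $\omega$, we get
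\[
T_N^q\leq Cd^{-N}e^{2(b+a\gamma)n}\,T_N^{q-1}\wedge\omega\quad\text{on }\supp\kappa_n.
\]
The coefficient tends to $0$, and \eqref{replace} with $\theta=1$ gives $(T^q\wedge S)(Y)=0$.
\end{proof}

\subsection{Construction of the graphs}\label{graphs}

\begin{proposition*}
Let $\FF\subset U$ be a stable box. Then $R=\mathbf 1_\FF T^q$ is laminated by the graphs of $\FF$. For all $\theta\in C_c^\infty(U)$ and $S\in\CC$,
\[
\int_\FF\theta\,T^q\wedge S=\langle\theta R,S\rangle .
\]
In particular, the left-hand side is continuous in $S$, and $\sigma(\FF)>0$ as soon as some $T^q\wedge S$ charges $\FF$.
\end{proposition*}

\begin{proof}
We may assume $0\leq\theta\leq1$. We apply \S\ref{local} to $Y=\FF\cap\supp\theta$, with the number $\gamma$ of the block. Crofton's formula reads
\[
T_N^q=d^{-qN}\int[f^{-N}(\Pi)]\,d\Pi,
\]
where $\Pi$ runs over the linear subspaces of codimension $q$. Keep only the components of $f^{-N}(\Pi)\cap U$ which are graphs over $P$ within $1/n$ of a graph of $\FF$. This defines a positive closed current $R_n\leq T_N^q$ on $U$. We claim that, for large $n$,
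\begin{equation}\label{main}
T_N^q\leq R_n+Cd^{-qN}(\omega+f^{n*}\omega)^q\quad\text{a.e. on }\supp(\theta\kappa_n).
\end{equation}

Let $x\in\supp(\theta\kappa_n)$. It follows a point of some $\Delta_y$, so its coordinates satisfy $|z_j|\leq2Mre^{-cj}+Ce^{-3\gamma n}$. By Lemma \ref{tube}, $x=\Psi_n(w_0,u_0)$ with $|u_0|<\frac r2e^{-2\gamma n}$. The inverse of $\Psi_n$ is $x\mapsto(s_0,u_n)$. Hence $(w,u)$ are coordinates near $x$, and their Euclidean K\"ahler form $\beta$ satisfies
\[
\beta\leq C(\omega+f^{n*}\omega).
\]

Put $\Phi=f^N\circ\Psi_n$. By Cauchy's estimates and \eqref{contract}, on the region $|u-u_0|\leq e^{-2a\gamma n}$ the map $\Phi$ is $e^{a\gamma n}$-Lipschitz in $u$ and $e^{(a\gamma-c)n}$-Lipschitz in $w$. We fix $a_0=(2q+8)a$. The image of this region then lies in the unit ball of a chart centred at $f^N(x)$.

In that chart, a subspace $\Pi$ through $f^N(x)$ has orthonormal linear equations $\ell=(\ell_1,\dots,\ell_q)$. Put
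\[
H_w(u)=\ell(\Phi(w,u)),\qquad J=\det DH_{w_0}(u_0).
\]

\emph{Suppose that $|J|\geq1$.} The least singular value of $DH_{w_0}(u_0)$ is at least $e^{-qa\gamma n}$, and the second derivatives of $H_{w_0}$ near $u_0$ are $O(e^{4a\gamma n})$. Consider the sphere $|u-u_0|=e^{-(q+5)a\gamma n}$. There the linear part of $H_{w_0}$ has norm at least $e^{-(2q+5)a\gamma n}$, while the remainder and the differences $H_w-H_{w_0}$ are $O(e^{-(2q+6)a\gamma n})$.

By Rouch\'e's theorem, for every $|w|<r$ the map $H_w$ has exactly one zero $u(w)$ inside this sphere, and it is simple. The graph $w\mapsto\Psi_n(w,u(w))$ contains $x$, lies in $f^{-N}(\Pi)$, and is $O(e^{-cn})$-close to $\Delta_y$. It is therefore counted in $R_n$.

\emph{Suppose that $|J|<1$.} In the coordinates $(w,u)$, the form
\[
\xi=d(\ell_1\circ\Phi)\wedge\dots\wedge d(\ell_q\circ\Phi)
\]
has bounded coefficients at $x$: one of them is $J$, and the others are $O(e^{(qa\gamma-c)n})$. So $i^{q^2}\xi\wedge\bar\xi\leq C\beta^q$.

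Now disintegrate Crofton's formula over the pairs $(x,\Pi)$ with $f^N(x)\in\Pi$. By unitary invariance, the contribution at $x$ of a set of subspaces is a fixed multiple of $d^{-qN}$ times the integral of $i^{q^2}\xi\wedge\bar\xi$ over that set, for the invariant probability measure on the subspaces through $f^N(x)$. The two cases thus give \eqref{main}.

Combining \eqref{replace} and \eqref{main}, we find for smooth $S\in\CC$
\[
\int\theta\kappa_n\,T^q\wedge S\leq\langle\theta R_n,S\rangle+Cd^{-q(N-n)}+o(1),
\]
with a uniform error. By Lemma \ref{dom}, this extends to all $S\in\CC$.

The currents $R_n$ have bounded mass and do not depend on $\theta$ or $S$. By Montel's theorem, a subsequence converges to a current $R\leq T^q$ laminated by the graphs of $\FF$. Lemma \ref{dom} gives
\[
\int_\FF\theta\,T^q\wedge S\leq\langle\theta R,S\rangle.
\]
Conversely, if $\theta'\geq\mathbf 1_\FF$ is continuous, then $\langle\theta R,S\rangle\leq\int\theta\theta'\,T^q\wedge S$ for smooth $S$, hence for all $S$. Letting $\theta'$ decrease to $\mathbf 1_\FF$ gives equality. For $S=\omega^{k-q}$, this says that the positive current $\mathbf 1_\FF T^q-R$ has zero trace, so it vanishes.
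\end{proof}

\subsection{The saddle measures}\label{saddle}

Let $\nu$ be a saddle measure. By Lemma \ref{expo}, $\chi_q\geq\frac12\log d$. So $\nu$ charges a block of $\nu$-generic points, whose stable box lies in $B(\nu)$. By the proposition, $\sigma(B(\nu))>0$. Since basins are disjoint, there are at most countably many saddle measures.

\begin{lemma}\label{form}
Let $m=T^q\wedge S$. For $m$-almost every $x$ such that $E_n(x)$ converges, the limit has the form $T^q\wedge S'$ with $S'\in\CC$.
\end{lemma}

\begin{proof}
Let $\psi\geq0$ be smooth, and let $S'$ be a cluster value of the bounded sequence of positive currents
\[
S'_n=\frac1n\sum_{j<n}d^{-qj}f^j_*(\psi S).
\]
For a smooth $(2q-1)$-form $\alpha$, the Cauchy--Schwarz inequality gives
\[
\Big|\int d\psi\wedge f^{j*}\alpha\wedge S\Big|\leq Cd^{(q-1)j/2}d^{qj/2}.
\]
Hence $S'$ is closed.

For smooth $\varphi$, apply \eqref{compare} to $\psi\cdot(\varphi\circ f^j)$ with $N=j+p$. This gives
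\[
\frac1n\sum_{j<n}\int\psi\,(\varphi\circ f^j)\,dm=\int\varphi\,T_p^q\wedge S'_n+O(d^{-p}).
\]
So the cluster values of $\frac1n\sum_{j<n}f^j_*(\psi m)$ lie in the closed cone of multiples of the measures $T^q\wedge S'$, $S'\in\CC$. By approximation in $L^1(m)$, the same holds when $\psi$ is the indicator function of a Borel set.

Take for this set the points where $E_n(x)$ converges to a measure in a given small convex ball. Shrinking the ball shows that every measure in the support of the distribution of $\lim E_n(x)$ belongs to the cone.
\end{proof}

Let $B$ be the union of the basins of all ergodic measures with $\chi_{q+1}<0$. By Lemma \ref{form}, $B=\bigcup_iB(\nu_i)$ up to a set which is negligible for every measure $T^q\wedge S$.

\subsection{Laminarity of $T^q$ on the basins}

Let $m=T^q\wedge S$, and let $\nu$ be a cluster value of $m_n=\frac1n\sum_{j<n}f^j_*m$. We have $m_n=T^q\wedge S_n$ with $S_n\in\CC$. Along a subsequence, $S_n$ converges to some $S_\infty$, and $\nu=T^q\wedge S_\infty$.

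Let $K_1,\dots,K_t$ be disjoint blocks with stable boxes $\FF_1,\dots,\FF_t$. Choose cut-off functions $\theta_l$ with disjoint supports, equal to $1$ on $K_l$. The continuity in the proposition gives
\begin{equation}\label{capture}
\nu\Big(\bigcup_lK_l\Big)\leq\sum_l\int_{\FF_l}\theta_l\,d\nu
=\lim\sum_l\int_{\FF_l}\theta_l\,dm_n
\leq m\Big(\bigcup_{l,j}f^{-j}(\FF_l)\Big).
\end{equation}

\medskip\noindent\emph{Proof of point 3.}
Stable boxes lie in $B$. By Lemma \ref{expo}, blocks exhaust the set $\{\chi_{q+1}<0\}$ for $\nu$. So \eqref{capture} gives $\nu(\chi_{q+1}<0)\leq m(B)$. By dominated convergence, the averages of $m|_B$ converge to $\sum_im(B(\nu_i))\nu_i$, which already gives mass $m(B)$ to this set. The remainder $\nu_0$, coming from the complement of $B$, therefore has $\chi_{q+1}\geq0$ almost everywhere.

Let $V(x)$ be the compact set of limit measures of $x$. Suppose that the pointwise assertion fails on a set of positive $m$-measure outside $B$. By the theorems of Lusin and Egorov, it fails on a compact set $A$ of positive measure on which $V$ is continuous and $\operatorname{dist}(E_n(x),V(x))\to0$ uniformly.

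Any limit of the distributions of $E_n$ under $m|_A$ is carried by the compact set $\bigcup_{x\in A}V(x)$. Its barycentre is dominated by a measure $\nu_0$ as above. So some $V(x)$ with $x\in A$ contains a measure with $\chi_{q+1}\geq0$ almost everywhere, a contradiction.

\medskip\noindent\emph{Proof of point 2.}
Take $m=\sigma$, so that $\nu\geq\sigma(B(\nu_i))\nu_i$. Exhaust $\nu_i$ by disjoint blocks of generic points with the same $c$. By \eqref{capture}, the sets $f^{-j}(\FF_l)$ cover $\sigma$-almost all of $B(\nu_i)$.

The critical set of $f^j$ is $\sigma$-negligible. Outside it, $f^j$ is a local biholomorphism and $f^{j*}T^q=d^{qj}T^q$. By the proposition, the restriction of $T^q$ to $f^{-j}(\FF_l)$ is locally laminated there.

These discs are compatible. Indeed, suppose that two of them, of orders $j\leq j'$, meet at $x$. By $(*)$, the image under $f^{j'}$ of the germ of the first lies in the image of the germ of the second. Since $f^{j'}$ is injective near $x$ and the dimensions agree, the germs coincide. Discs in different basins are disjoint.

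It remains to remove overlaps. We choose the countably many boxes with $\sigma$-negligible boundaries and enumerate them. We subdivide each into small boxes which avoid the boundaries of the earlier ones. In a small box, a graph either lies in an earlier disc or misses them all, and we discard those of the first kind. This writes the restriction of $T^q$ to $\bigcup_iB(\nu_i)$ as a laminar current.

\subsection{End of the proof, and the corollary}

Three assertions of point 1 remain.

\medskip\noindent\emph{Limits of saddle measures.}
Suppose that distinct saddle measures $T^q\wedge S_n$ converge to $\nu$. We may assume that $S_n$ converges. If $\nu(\chi_{q+1}<0)>0$, point 3 applied to $m=\nu$ shows that $\nu$ charges a stable box contained in some $B(\nu_i)$. By the proposition, so does $T^q\wedge S_n$ for large $n$. Then $T^q\wedge S_n=\nu_i$, a contradiction.

\medskip\noindent\emph{Critical points.}
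We adapt Fatou's argument for attracting cycles. Suppose that $B(\nu_i)$ contains no critical point. Being completely invariant, it contains no critical value of any iterate. Take a block $K$ of $\nu_i$-generic points with positive measure, and $y\in K$ returning to $K$ infinitely often. At each return time $n$, the parametrization $\Psi$ of $\Delta_{f^n(y)}$ lifts to a map $\phi_n$ on $\{|w|<r\}$, with $\phi_n(0)=y$ and $f^n\circ\phi_n=\Psi$.

The iterates of a stable disc shrink to points, so $\Psi^*T=0$, and hence $\phi_n^*T=0$. Thus $\phi_n$ lifts to the zero level of the homogeneous Green function in $\Cc^{k+1}$. This level is compact and avoids the origin, so $D\phi_n(0)$ is bounded. Its image is the stable space at $y$, whence $Df^n(y)\,D\phi_n(0)\to0$. This contradicts $\|D\Psi(0)\|\geq1$.

\medskip\noindent\emph{Entropy.}
As in \cite{dT2}, we estimate the measure of the Bowen balls $B_n(x,\epsilon)$. There are cut-off functions between concentric Bowen balls whose $dd^c$ is bounded by $C_\epsilon n\Omega_n$. Writing $d^nT=f^{n*}\omega+dd^c(g\circ f^n)$ and integrating by parts $q$ times, we get
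\[
d^{qn}\sigma(B_n(x,\epsilon))\leq C_\epsilon n^q\int_{B_n(x,2\epsilon)}\Omega_n^q\wedge\omega^{k-q}.
\]
The integral is an average of local volumes of iterates of $q$-dimensional linear subspaces. By Yomdin's theorem \cite{Y}, for each $\delta>0$ it is $O(e^{\delta n})$ uniformly in $x$, once $\epsilon$ is small.

Misiurewicz's argument for the variational principle now gives the following: if $\sigma(A)>0$, every cluster value of the averages of $f^j_*(\sigma|_A)/\sigma(A)$ has entropy at least $q\log d$. Taking $A=B(\nu_i)$ completes the proof of the theorem. \qed

\begin{proof}[Proof of the corollary]
(a) Let $\nu$ be an invariant probability measure on $\Lambda$ with $\chi_k\geq0$ almost everywhere. In the first case, Ruelle's inequality gives
\[
h(\nu)\leq2\int\log|\Jac f|\,d\nu<q\log d.
\]
In the second, we use the inequality of folding type \cite{LW}: for a $C^{1+\alpha}$ map, the entropy is at most the folding entropy plus the integrated sum of the absolute values of the negative exponents. The folding entropy of $f^p$ is at most the logarithm of the largest cardinality of a fibre in $\Lambda$. So again $h(\nu)<q\log d$.

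Suppose that a set $A$ of positive $\sigma$-measure is attracted to $\Lambda$ and misses the basins. By point 3, its normalized averages accumulate on such a measure $\nu$. This contradicts the entropy estimate above.

Likewise, infinitely many saddle measures on $\Lambda$ would accumulate on such a $\nu$. Its entropy would be at least $q\log d$, since entropy is upper semicontinuous for smooth maps \cite{N}. So only finitely many basins occur.

(b) Let $E_{n_l}(x)\to\nu$, and suppose that $\chi_k\geq0$ $\nu$-almost everywhere. The recurrence hypothesis gives
\[
\int(\chi_1+\dots+\chi_k)\,d\nu=\int\log|\Jac f|\,d\nu\leq\liminf\frac1{n_l}\log|\Jac f^{n_l}(x)|.
\]
The contracted vector gives $|\Jac f^n(x)|\leq Ce^{-cn}\|\bigwedge^{k-1}Df^n(x)\|$ for some $c>0$. By subadditivity,
\[
\limsup\frac1{n_l}\log\|{\textstyle\bigwedge^{k-1}}Df^{n_l}(x)\|\leq\int(\chi_1+\dots+\chi_{k-1})\,d\nu .
\]
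Hence $\int\chi_k\,d\nu\leq-c$, a contradiction. So $x$ has no limit measure with $\chi_k\geq0$ almost everywhere, and point 3 applies.
\end{proof}

\end{document}
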